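\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title{On a strong form of Matsushita's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Consider a Lagrangian fibration $f:X\to B$ of a compact hyper-K\"ahler manifold $(X,\sigma)$ of dimension $2n$. Over a smooth dense Zariski open set $B^0\subset B$, its fibers are polarized abelian varieties, classified by a moduli map
$$m:B^0\to\mathcal A_{n,\alpha}.$$
Contraction with $\sigma$ identifies $T_bB$ with $H^{1,0}(X_b)$. Donagi and Markman \cite{DM} observed that this turns $dm_b$ into a symmetric trilinear form $C_b$ on $T_bB$, the \emph{cubic} of the fiber $X_b$. The kernel of $dm_b$ is the \emph{vertex} $\{v,\ C_b(v,\cdot,\cdot)=0\}$ of the cubic.

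Matsushita's conjecture asserts that $m$ is constant or generically finite, in other words that the general cubic is zero or is not a cone. Van Geemen and Voisin \cite{vGV} proved it for the very general deformation of $f$ with fixed N\'eron--Severi group, when $X$ is projective, $B$ is smooth and $b_2(X)-\rho(X)\geq5$. Bakker \cite{Ba} then proved it in general. We strengthen the conclusion in two ways, the first concerning the differential of $m$ and the second its degree.

A vector $v$ is \emph{singular} for a cubic $C$ if $C(v,v,\cdot)=0$. The cubic is \emph{nonsingular} if it has no nonzero singular vector, that is, if it defines a smooth hypersurface in $\PP^{n-1}$.

\begin{theo}\label{smooth}
Let $f:X\to B$ be a Lagrangian fibration of a compact hyper-K\"ahler manifold, or more generally of a primitive symplectic variety. Then either $m$ is constant, or $C_b$ is nonsingular for all $b$ in a dense Zariski open subset of $B^0$.
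\end{theo}

\begin{coro}\label{corsmooth}
Assume that $m$ is not constant, and let $b$ lie in this open set.
\begin{enumerate}
\item[(a)] For every $k\geq1$, the vectors $v$ whose Kodaira--Spencer map $H^{1,0}(X_b)\to H^{0,1}(X_b)$ has corank at least $k$ form a subset of codimension at least $k$ in $\PP(T_bB)$.
\item[(b)] The special K\"ahler metric of $B^0$ has positive holomorphic sectional curvature at $b$.
\end{enumerate}
\end{coro}

The second result is a generic Torelli theorem. We state it for $B=\PP^n$, which is no restriction according to \cite{Hw} and the recent preprint \cite{OA}. We call $f$ \emph{unipotent} if the local monodromy of $R^1f_*\mathbb Z$ around the general point of each divisor of $\PP^n$ is unipotent. This holds when the general singular fibers are semistable, as Sawon \cite{Sa} conjectures they are for very general Lagrangian fibrations. A cubic in $n$ variables is \emph{Fermat} if it is a sum of cubes of $n$ independent linear forms.

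\begin{theo}\label{torelli}
Let $f:X\to\PP^n$ and $f':X'\to\PP^n$ be unipotent Lagrangian fibrations of projective hyper-K\"ahler manifolds, with $n\geq2$. Let $\Gamma\subset\PP^n\times\PP^n$ be an irreducible subvariety of dimension $n$ dominating both factors, such that $X_b$ and $X'_{b'}$ are isogenous for general $(b,b')\in\Gamma$. Assume one of the following:
\begin{enumerate}
\item[(i)] the general cubic of $f$ is not Fermat;
\item[(ii)] both projections $\Gamma\to\PP^n$ are finite.
\end{enumerate}
Then $\Gamma$ is the graph of a projective linear transformation.
\end{theo}

\begin{coro}\label{cortorelli}
Let $f$ be as in Theorem \ref{torelli}. The group ${\rm Aut}(m)=\{g\in PGL_{n+1}(\C),\ m\circ g=m\}$ is finite. Unless the general cubic is Fermat, $m$ maps $\PP^n/{\rm Aut}(m)$ birationally onto its image. In all cases, a finite surjective morphism from $\PP^n$ to a normal variety through which $m$ factors is the quotient by a subgroup of ${\rm Aut}(m)$.
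\end{coro}

\begin{rema}\label{remvarvak}
The closest work to Theorem \ref{smooth} is that of Varvak \cite{Va}, who determines the Mumford--Tate group of the very general fiber. He deduces that no diagonal entry of the period matrix is locally constant, and states as a corollary the positivity of the holomorphic sectional curvature, which Li and Tosatti expected \cite[Remark 2.3]{LT}. Nonconstancy of these entries excludes singular vectors whose direction is constant in special coordinates. It does not exclude singular vectors that move with $b$, as the first example of Section \ref{secex} shows. These moving vectors are the difficulty in Theorem \ref{smooth}. For $k=1$ and $n\leq4$, Corollary \ref{corsmooth}(a) already follows from \cite{Ba} and the Gordan--Noether theorem; compare \cite{Vo}.
\end{rema}

\begin{rema}
Injectivity of the moduli map has been studied for curves on $K3$ surfaces of Picard number one; see \cite{FG} and the references there. Theorem \ref{torelli} assumes nothing about the deformation type or the Picard group. We do not know whether it remains true with neither (i) nor (ii). The birationality in Corollary \ref{cortorelli} is therefore left open for Fermat cubics, and in particular for $n=2$.
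\end{rema}

Compactness enters the proof of Theorem \ref{smooth} only through Bakker's theorem. The rest is the following statement, which also applies to noncompact integrable systems such as Hitchin's.

\begin{theo}\label{general}
Let $S$ be a smooth connected quasi-projective variety. Let $h:M\to S$ be a smooth proper Lagrangian fibration of a holomorphic symplectic manifold by complex tori, such that $R^1h_*\mathbb Z$ is a polarizable variation of Hodge structure. Then, for $s$ in a dense Zariski open subset of $S$, every singular vector of $C_s$ lies in its vertex.
\end{theo}

We first show that a moving singular vector is tangent to a curve along which some holomorphic $1$-form has constant periods. Such a curve is an unlikely intersection, and the Ax--Schanuel theorem controls it (Proposition \ref{key}). The use of Ax--Schanuel in rank questions of this kind comes from the work on Betti maps \cite{Ga}. Proposition \ref{key} also shows that, when the cubic is not Fermat, the fibers determine the symplectic structure (Proposition \ref{unique}). This reduces case (i) of Theorem \ref{torelli} to case (ii), which follows from a vanishing theorem.

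\section{Mumford--Tate groups and the Donagi--Markman cubic}
Let $S$ be a smooth connected quasi-projective variety of dimension $n$, with an integral variation of Hodge structure of type $\{(1,0),(0,1)\}$ and rank $2n$, polarized by an alternating form $Q$. We write $(\mathcal V,\nabla)$ for the flat bundle, $F\subset\mathcal V$ for the Hodge bundle, and $\theta_u:F\to\mathcal V/F$ for the map induced by $\nabla_u$. These objects are algebraic. On a small ball $U\subset S$ we identify all fibers of the local system with one lattice $V$, so that the period map is $s\mapsto F_s\subset V_\C$.

\begin{defi}
A \emph{Lagrangian form} is a $\nabla$-closed holomorphic $1$-form $\varphi$ on $S$ with values in $\mathcal V$, which maps $T_S$ isomorphically onto $F$. Its cubic is
$$C(u,v,w)=Q(\theta_u\varphi(v),\varphi(w)).$$
\end{defi}

The cubic is symmetric in $u,v$ because $\varphi$ is closed, and in $v,w$ because $F$ is isotropic. For a Lagrangian fibration, let $\varphi(v)$ be the $1$-form on the fiber obtained by contracting the symplectic form with local lifts of $v$. This is a Lagrangian form, and its cubic is the one of the introduction \cite{DM}, \cite{Fr}.

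As in \cite{vGV}, the Mumford--Tate group is the smallest $\mathbb Q$-algebraic group containing the circle that defines the Hodge structure. Outside a countable union of proper closed analytic subsets it takes a fixed value $G\subset Sp(V_{\mathbb Q})$, and the points where it does so are called \emph{Hodge generic}. The group $G$ is connected and reductive, $G_\R$ contains the circle of every $s\in U$, and the period map sends $U$ into one $G(\C)$-orbit.

Let $Y\subset S$ be an irreducible closed subvariety, and let $y\in Y_{\rm reg}$ be Hodge generic in $S$. Let $H$ be the identity component of the Zariski closure of the monodromy of $Y_{\rm reg}$, and put $\check D_H=H(\C)\cdot F_y$. We use two known results.
\begin{enumerate}
\item[(A)] The group $H$ is normal in $G$, and near $y$ the period map sends $Y$ into $\check D_H$ (\cite[Theorem 1]{An}, \cite[\S3]{Mo}).
\item[(B)] (Ax--Schanuel, \cite{MPT}, \cite[Theorem 1.1]{BT}.) Let $Z\subset\check D_H$ be an irreducible algebraic subvariety of codimension $c$. Let $N\subset Y$ be an irreducible analytic germ at $y$ which the period map sends into $Z$. If $\dim N>\dim Y-c$, then $N$ is not Zariski dense in $Y$.
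\end{enumerate}

For the rest of this section we fix a Lagrangian form $\varphi$. A $G_\R$-submodule of $V_\R$ is a sub-Hodge structure at every point of $U$, so $Q$ is nondegenerate on it. We can therefore choose a $Q$-orthogonal decomposition into irreducible $G_\R$-modules
$$V_\R=\bigoplus_jV_j,\qquad \dim V_j=2n_j.$$
Accordingly $F=\bigoplus F_j$ and $\varphi=\sum\varphi_j$ on $U$. A primitive $x_j:U\to V_{j,\C}$ of $\varphi_j$ has constant rank $n_j$. Near any point it is a submersion onto a submanifold $U_j$ whose tangent spaces are the $F_j$. Since $\varphi$ is injective, the $x_j$ give, after shrinking $U$ around that point,
\begin{equation}\label{prod}
U\cong\prod_jU_j,\qquad C=\sum_jC_j,
\end{equation}
where $F_j$, $\varphi_j$ and $C_j$ are pulled back from $U_j$.

For compact fibrations, the next lemma follows from \cite{Va}. We give a local proof by Cartan's method of prolongation; compare \cite{GQS}.

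\begin{lemm}\label{sp}
If $C_j$ is not identically zero, the image $\g$ of ${\rm Lie}\,G_\C$ in ${\rm End}\,V_{j,\C}$ is $\mathfrak{sp}(V_{j,\C})$.
\end{lemm}
\begin{proof}
We work at a point where $C_j\neq0$ and drop the index $j$. Identify $\xi\in\mathfrak{sp}(V_\C)$ with the quadratic form $Q(\xi x,x)$. Up to a nonzero constant, the Lie bracket becomes the Poisson bracket.

For $d\geq2$, let $\mathfrak L_d$ be the space of forms of degree $d$ on $V_\C$ whose derivatives of order $d-2$ all lie in $\g$. Then $\mathfrak L=\bigoplus\mathfrak L_d$ is closed under the Poisson bracket. Indeed, a quadratic derivative of $\{P,R\}$ is a sum of brackets of derivatives of $P$ and $R$, of degrees $(2,2)$, $(1,3)$ or $(3,1)$, and each such bracket lies in $\g$.

Using $\varphi$ and the projection $V_\C=F\oplus\overline F\to F$, view $C$ as a cubic form on $V_\C$. Its partial derivatives are the forms $Q(\theta_ux,x)$, with $\theta_u$ regarded as an endomorphism of type $(-1,1)$. They lie in $\g$, because the period map stays in a $G(\C)$-orbit. So $C\in\mathfrak L_3$, and also $\overline C\in\mathfrak L_3$, as $\g$ is defined over $\R$.

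Choose an orthonormal basis of $F$ whose first vector maximizes $|C|$ on the unit sphere. Let $z_i$ be the corresponding coordinates on $F$, and $w_i$ the conjugate coordinates on $\overline F$. We normalize the bracket so that $\{z_i,w_k\}=\delta_{ik}$. By maximality, $C$ has no term $z_1^2z_i$ with $i\geq2$. If $I$ is the ideal generated by the $z_i,w_i$ with $i\geq2$, we thus have
$$C\equiv az_1^3,\qquad \overline C\equiv\overline aw_1^3\pmod{I^2},\qquad a\neq0.$$
Now $I^2$ is an ideal of the Lie algebra $\C[z_1,w_1]\oplus I^2$, and
$$\{z_1^3,w_1^3\}=9z_1^2w_1^2,\qquad \{z_1^2w_1^2,\,z_1^{k+3}w_1^k\}=-6z_1^{k+4}w_1^{k+1}.$$
Hence $\mathfrak L_d\neq0$ for infinitely many $d$. But $\mathfrak L_d$ is the annihilator of the degree $d$ part of the ideal generated by $\g^\perp\subset{\rm Sym}^2V_\C$. By the Nullstellensatz, the quadrics in $\g^\perp$ have a common zero $0\neq l\in V_\C^*$. This means that $l^2\in\g$, so $\g$ contains an endomorphism of rank one.

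It follows that $V_\C$ is irreducible. Otherwise, as $V_\R$ is irreducible, $V_\C=W\oplus\overline W$ for some submodule $W$. Since $W=(W\cap F)\oplus(W\cap\overline F)$, the Hermitian form $iQ(x,\overline y)$ is nondegenerate on $W$. So $Q$ identifies $\overline W$ with the dual module of $W$, and every element of $\g$ has even rank, a contradiction.

We finish as in \cite[4.4]{De}. The orbit $O=G(\C)\cdot l$ is an irreducible variety which spans $V_\C^*$, so $\{l_1,l_2\}\neq0$ for general $l_1,l_2\in O$. From $\{l_1^2,l_2^2\}=4\{l_1,l_2\}\,l_1l_2$ we get $l_1l_2\in\g$ for general, hence for all, $l_1,l_2\in O$. These products span all quadratic forms.
\end{proof}

\begin{prop}\label{key}
Let $\gamma:\Delta\to U$ be a holomorphic disc with $\gamma(0)$ Hodge generic. Assume that a fixed nonzero vector $e\in V_{j,\C}$ belongs to $F_{\gamma(t)}$ for all $t$. Then $F_j$ is constant along $\gamma$.
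\end{prop}
\begin{proof}
Suppose that it is not. We may assume (\ref{prod}). Then $C_j$ is not identically zero, and the component $\gamma_j:\Delta\to U_j$ is not constant. Let $Y$ be the Zariski closure of $\gamma(\Delta)$ in $S$. It is irreducible, and does not change if $\Delta$ is replaced by a subdisc. For all but countably many $t$, the point $\gamma(t)$ is Hodge generic, lies in $Y_{\rm reg}$, and satisfies $\gamma_j'(t)\neq0$. So we may assume that this holds at $y=\gamma(0)$ and that $\gamma_j$ is an embedding.

By (A) and Lemma \ref{sp}, the image of ${\rm Lie}\,H_\C$ in ${\rm End}\,V_{j,\C}$ is an ideal of $\mathfrak{sp}(V_{j,\C})$. This ideal is nonzero, again by (A), because $F_j$ varies on $Y$. So it is the whole algebra, and $\check D_H$ maps equivariantly onto the Lagrangian Grassmannian of $V_{j,\C}$. In this Grassmannian, the subspaces containing $e$ form a smooth subvariety of codimension $n_j$. Its preimage in $\check D_H$ is smooth of the same codimension. Let $Z$ be the component through $F_y$.

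Since $F_j$ is pulled back from $U_j$, the period map sends the germ at $y$ of
$$Y\cap{\rm pr}_j^{-1}(\gamma_j(\Delta))$$
into $Z$. This germ is defined in $Y$ by $n_j-1$ equations, and one of its irreducible components $N$ contains the germ of $\gamma$. Thus $\dim N>\dim Y-n_j$ and $N$ is Zariski dense in $Y$. This contradicts (B).
\end{proof}

The following lemma is the affine analogue of a theorem of Landsberg and Manivel on lines in Legendrian varieties \cite[Theorem 16]{LM}.

\begin{lemm}\label{lines}
Let $v$ be a holomorphic vector field near $s\in U$ such that $C(v,v,\cdot)=0$ identically. Then there is a holomorphic disc $\gamma$ with $\gamma(0)=s$ and $\gamma'(0)=v(s)$, such that the fixed vector $\varphi(v(s))\in V_\C$ belongs to $F_{\gamma(t)}$ for all $t$.
\end{lemm}
\begin{proof}
A primitive $x$ of $\varphi$ embeds a neighborhood of $s$ in $V_\C$, as a Lagrangian submanifold with tangent spaces $F$. In suitable linear symplectic coordinates $(z,w)$, this submanifold is a graph $w=\partial\Phi/\partial z$. In the coordinates $z$ we have $C=\pm D^3\Phi$.

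Put $P_k(z,y)=D^k\Phi(z)(y,\ldots,y)$. We claim that
$$\frac{\partial P_k}{\partial y_i}(z,v(z))=0\qquad\text{for all $i$ and all $k\geq3$}.$$
For $k=3$ this is the hypothesis. If it holds for $k$, Euler's formula gives $P_k(z,v(z))=0$. Differentiating this identity and using the claim for $k$ once more, we get $(\partial P_k/\partial z_i)(z,v(z))=0$. Since $\partial P_{k+1}/\partial y_i=(k+1)\,\partial P_k/\partial z_i$, the claim holds for $k+1$.

By Taylor's formula, $(\partial\Phi/\partial z_i)(z+tv(z))$ is then an affine function of $t$. So the submanifold contains $x(s)+t\varphi(v(s))$ for small $t$, and this is the required disc.
\end{proof}

The last result of this section starts from the symmetrizer idea of variational Torelli theory \cite{Do}, and from a classical computation for Codazzi tensors.

\begin{prop}\label{unique}
Assume that $G=Sp(V_{\mathbb Q})$. Let $\varphi,\varphi'$ be algebraic Lagrangian forms on $S$. If the general cubic $C$ of $\varphi$ is nonsingular and not Fermat, then $\varphi'=c\varphi$ for a constant $c$.
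\end{prop}
\begin{proof}
Shrinking $S$, we assume that $C$ is nonsingular and not Fermat at every point. Let $A=\varphi^{-1}\varphi'\in{\rm End}\,T_S$. Since $\varphi'$ is closed, $\theta_u\varphi'(v)=\theta_v\varphi'(u)$, that is,
$$C(Au,v,\cdot)=C(u,Av,\cdot).$$
The same identity holds for any polynomial $P$ in $A$. If $P^2=0$, then $C(Pu,Pu,\cdot)=0$ for all $u$, so $P=0$. Hence $A$ is diagonalizable. Moreover $C(u,v,\cdot)=0$ when $u$ and $v$ lie in different eigenspaces. As $C$ is not Fermat, the eigenspaces are not all lines. On a suitable ball $U$ there is therefore a holomorphic eigenvalue $\lambda$ whose eigenspaces form a bundle $T_\lambda$ of rank $r\geq2$.

For sections $u,v$ of $T_\lambda$, the closedness of $\varphi$ and $\varphi'$ gives
$$(A-\lambda)[u,v]=u(\lambda)\,v-v(\lambda)\,u.$$
The left side lies in the sum of the other eigenspaces and the right side lies in $T_\lambda$, so both vanish. Since $r\geq2$, it follows that $d\lambda$ vanishes on $T_\lambda$. If $r=n$ we are done, so suppose that $r<n$.

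Choose a Hodge generic point $s\in U$, with $d\lambda_s\neq0$ if $\lambda$ is not constant. Let $c=\lambda(s)$, and let $U_c$ be the germ at $s$ of the manifold $\{\lambda=c\}$. The restriction of $\varphi'-c\varphi$ to $U_c$ is closed, takes values in $F$, and has kernel $T_\lambda$. If $\dim U_c>r$, its primitive is a submersion with $r$-dimensional fibers onto a positive-dimensional submanifold of $V_\C$. A nonzero tangent vector to this submanifold at the image of $s$ then belongs to $F$ along the whole fiber through $s$. By Proposition \ref{key}, $F$ is constant along this fiber, which is impossible as $C$ is nonsingular.

So $\lambda$ is not constant, $r=n-1$, and $T_\lambda=\ker d\lambda$ near $s$. Being the only multiple eigenvalue of $A$, the function $\lambda$ is rational on $S$. After shrinking $S$ it is regular and submersive, and
$$\varphi'-\lambda\varphi=e\,d\lambda$$
for a section $e$ of $F$ over $S$. Applying $\nabla$ gives $d\lambda\wedge(\varphi-\nabla e)=0$, so that
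$$\varphi-\nabla e=a\,d\lambda$$
for a section $a$ of $\mathcal V$ over $S$. Applying $\nabla$ again shows that $a$ is flat along the fibers of $\lambda$.

Let $Y$ be a connected component of a fiber of $\lambda$ containing a Hodge generic point. The period map is not constant on $Y$, so (A) gives $H=Sp(V_{\mathbb Q})$. There is thus no nonzero flat section on $Y$, and $a|_Y=0$. Hodge generic points are dense, so $a=0$. Then $\nabla e=\varphi$ takes values in $F$. Hence $e$ is not identically zero and $\theta_ue=0$ for all $u$. So $\varphi^{-1}(e)$ lies in the vertex of $C$, a contradiction.
\end{proof}

\section{Proof of the theorems}
We begin by deducing Theorem \ref{smooth} from Theorem \ref{general}. The base $B$ is Moishezon and the variation $R^1f_*\mathbb Z$ on $B^0$ is polarizable, even if $X$ is singular or not projective; see \cite{Ba}. After shrinking, $B^0$ is quasi-projective and Theorem \ref{general} applies. If $m$ is not constant, it is generically finite by \cite[Theorem 1]{Ba}. The vertex of the general cubic is then zero, so this cubic is nonsingular.

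\begin{proof}[Proof of Theorem \ref{general}]
In terms of $e=\varphi(v)$, the conclusion at a point $s$ says that every $e\in F_s$ with $Q(\theta_ue,e)=0$ for all $u$ satisfies $\theta_ue=0$ for all $u$. This condition involves only algebraic data, so the set where it fails is constructible. Suppose that this set is Zariski dense. It then contains an open set $U$ as in (\ref{prod}).

If $v=\sum v_j$ is singular and not in the vertex, the same is true of one of its components $v_j$. So for some $j$ the set
$$\Sigma_j=\{(s,v),\ s\in U,\ \varphi(v)\in F_{j,s},\ C_s(v,v,\cdot)=0,\ C_s(v,\cdot,\cdot)\neq0\}$$
projects onto a subset of positive measure of $U$. This set is locally closed analytic, hence a countable union of complex manifolds. By Sard's theorem, one of them is submersive over $U$ at some point. Thus $\Sigma_j\to U$ has a holomorphic section $v$ over a nonempty open set.

Choose a Hodge generic point $s$ in this open set, and let $\gamma$ be the disc given by Lemma \ref{lines}. Proposition \ref{key}, applied to $e=\varphi(v(s))\in V_{j,\C}$, shows that $F_j$ is constant along $\gamma$. So $\theta_{v(s)}$ vanishes on $F_j$, and
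$$C_s(v(s),\cdot,\cdot)=C_{j,s}(v(s),\cdot,\cdot)=0.$$
This contradicts the definition of $\Sigma_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsmooth}]
The closed subset $\{C_b(v,w,\cdot)=0\}$ of $\PP^{n-1}\times\PP^{n-1}$ does not meet the diagonal. It has dimension at most $n-2$, because the diagonal has positive intersection number with every subvariety of dimension $n-1$. Its fiber over a vector $v$ of corank at least $k$ has dimension at least $k-1$, which gives (a). The holomorphic sectional curvature in the direction of a unit vector $v$ is a positive multiple of $\|C_b(v,v,\cdot)\|^2$ (\cite{Fr}, \cite[\S2]{LT}), which gives (b).
\end{proof}

For Theorem \ref{torelli} we need three facts about a Lagrangian fibration $f:X\to\PP^n$ of a projective hyper-K\"ahler manifold. Here $B^0$ is the set of regular values.
\begin{enumerate}
\item[(a)] Every component of every fiber is Lagrangian \cite{Ma1}. Hence $f$ is flat, and $\sigma$ pulls back to zero on any smooth variety that maps into a fiber.
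\item[(b)] The real variation of Hodge structure $R^1f_*\R$ on $B^0$ is irreducible (\cite[Lemma 5.5]{Vo}; see also \cite{Ba}).
\item[(c)] If $f$ is unipotent then, outside a closed subset of codimension two, $T_{\PP^n}$ is isomorphic to the Hodge subbundle of Deligne's canonical extension of $\mathcal V$ (\cite{Ma2}, \cite[\S2]{BS}).
\end{enumerate}

Suppose that $f$ is unipotent. The group $\pi_1(B^0)$ is generated by loops around divisors, so the Zariski closure of the monodromy is generated by unipotent elements. It is therefore connected, and contained in $G$ by (A). If $m$ were constant, the monodromy would be finite, hence trivial, and (c) would make $T_{\PP^n}$ trivial. So $m$ is not constant, and the general cubic is nonsingular by Theorem \ref{smooth}. Moreover, every $G_\R$-submodule of $V_\R$ is stable under monodromy and so defines a subvariation. By (b) and Lemma \ref{sp}, we obtain $G=Sp(V_{\mathbb Q})$.

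\begin{proof}[Proof of Theorem \ref{torelli}]
Choose a finite extension of $\C(\Gamma)$ over which the generic fibers of $f$ and $f'$ have rational points and are isogenous. Let $\Gamma'$ be the normalization of $\Gamma$ in this field, with projections $p,p':\Gamma'\to\PP^n$. Let $S\subset\Gamma'$ be a dense Zariski open set on which $p$ and $p'$ are \'etale, both families are smooth, and there is an isogeny $\iota:X_S\to X'_S$. We identify the two rational variations of Hodge structure on $S$ by means of $\iota^*$.

We first show that (i) implies (ii). The two symplectic forms give algebraic Lagrangian forms $\varphi,\varphi'$ on $S$. By Proposition \ref{unique}, $\varphi'=c\varphi$ with $c\neq0$. Hence the contraction of the $2$-form $\iota^*\sigma'-c\sigma$ on $X_S$ with any vertical vector is zero. As the fibers are compact and connected, this form is the pull-back of a $2$-form $\beta$ on $S$.

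Let $\widetilde\Gamma\to\Gamma'$ be a projective resolution. The fiber product $X\times_{\PP^n}\widetilde\Gamma$ is irreducible, because $f$ is flat. Choose a smooth projective birational model $W$ of it, with morphisms
$$q:W\to X,\qquad \pi:W\to\widetilde\Gamma,\qquad q':W\to X',$$
the last one induced by $\iota$. We have
\begin{equation}\label{forms}
q'^*\sigma'-c\,q^*\sigma=\pi^*\beta.
\end{equation}
The map $\pi$ has a rational section, defined outside codimension two. Pulling back (\ref{forms}) by this section shows that $\beta$ is holomorphic on $\widetilde\Gamma$.

Suppose that $p'$ contracts an irreducible curve of $\Gamma'$, and let $D\subset\widetilde\Gamma$ be an irreducible curve mapping onto it. Since $\Gamma'$ is finite over $\PP^n\times\PP^n$, the map $p$ does not contract $D$. As $W$ surjects onto $X\times_{\PP^n}\widetilde\Gamma$, there is an irreducible subvariety $R\subset W$ with $\pi(R)=D$ and $\dim q(R)=n+1$. On $R_{\rm reg}$, the form $\pi^*\beta$ vanishes because $D$ is a curve. The form $q'^*\sigma'$ vanishes there by (a), because $q'(R)$ lies in a fiber of $f'$. By (\ref{forms}), $q(R)$ is an isotropic subvariety of $X$ of dimension $n+1$, which is absurd. So $p'$ is finite. The same argument with $f$ and $f'$ exchanged shows that $p$ is finite.

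We now assume (ii), so that $p$ and $p'$ are finite. For unipotent monodromy, the canonical extension and its Hodge subbundle commute with pull-back. By (c), the bundles $p^*T_{\PP^n}$ and $p'^*T_{\PP^n}$ are therefore isomorphic outside a subset of codimension two of $\Gamma'$. Since $\Gamma'$ is normal, they are isomorphic on all of $\Gamma'$.

Put $L=p^*\mathcal O(1)$ and $L'=p'^*\mathcal O(1)$, and consider the Euler sequences
$$0\to\mathcal O\to L^{\oplus(n+1)}\to p^*T_{\PP^n}\to0,\qquad 0\to\mathcal O\to L'^{\oplus(n+1)}\to p'^*T_{\PP^n}\to0.$$
The bundle $L$ is ample on a normal projective variety of dimension at least two, so $H^1(\Gamma',L^{-1})=0$ by Mumford's vanishing theorem \cite{Mu}. The isomorphism between the right-hand terms thus lifts to a nonzero map
$$g:L^{\oplus(n+1)}\to L'^{\oplus(n+1)}.$$
So $L'\otimes L^{-1}$ has a nonzero section, and by symmetry so does its inverse. Hence $L\cong L'$, and $g$ is a constant nonzero matrix.

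The map $g$ respects the left-hand terms of the Euler sequences. This means that, for each $y\in\Gamma'$, it sends the line $p(y)\subset\C^{n+1}$ into the line $p'(y)$. For general $y$ the line $p(y)$ is not in $\ker g$, so $p'(y)=g(p(y))$. As $p'$ is surjective, $g$ is invertible, and $\Gamma$ is its graph.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cortorelli}]
We saw that $m$ is not constant. So it is generically finite, and ${\rm Aut}(m)$ is finite. A component of $B^0\times_{\mathcal A_{n,\alpha}}B^0$ that dominates one factor has dimension $n$ and dominates the other. If the general cubic is not Fermat, its closure is the graph of an element of ${\rm Aut}(m)$ by case (i) of Theorem \ref{torelli}. So the general fiber of $m$ is one orbit. If $m$ factors through a finite surjective morphism $\PP^n\to Z$ with $Z$ normal, we apply case (ii) to the $n$-dimensional components of $\PP^n\times_Z\PP^n$. This shows that the morphism is Galois, with group contained in ${\rm Aut}(m)$.
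\end{proof}

\begin{rema}
The proof that (i) implies (ii) uses unipotence only to know that $m$ is not constant and that $G=Sp(V_{\mathbb Q})$. Under these two conditions and (i), the correspondence $\Gamma$ is therefore finite and preserves the special K\"ahler metrics up to a constant, whatever the singular fibers are. By \cite{Va}, we have $G=Sp(V_{\mathbb Q})$ for the general deformation of $f$ when $b_2(X)\geq7$.
\end{rema}

\section{Examples}\label{secex}
Our first example shows that Theorem \ref{smooth} is not a local consequence of maximal variation, even when no entry of the period matrix is constant. Near $(0,1)\in\C^2$, let
$$\Phi=z_1^2/z_2+i(z_1^2+z_2^2).$$
The Hessian matrix $\tau$ of $\Phi$ has positive definite imaginary part, so it is the period matrix of a Lagrangian fibration by principally polarized abelian surfaces \cite{DM}. Up to additive constants, its entries are
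$$2/z_2,\qquad -2z_1/z_2^2,\qquad 2z_1^2/z_2^3.$$
So the period map is an immersion, and no nontrivial linear combination of the entries is constant. Nevertheless the cubic
$$D^3\Phi(z)(v,v,v)=-6\,v_2(z_2v_1-z_1v_2)^2/z_2^4$$
is singular at every point $z$, with moving singular vector $v=z$.

Next, let $S\to\PP^1$ be a general elliptic $K3$ surface. Its cubic is a cubic differential on $\PP^1$ with $24$ simple poles, hence with $18$ zeros. So the open set in Theorem \ref{smooth} can be smaller than the set of regular values. The $j$-map of $S$ is not Galois, so $\PP^1\times_j\PP^1$ has a component $D$ which is not the graph of an automorphism. Thus Theorem \ref{torelli} fails for $n=1$. The image of $D^n$ in ${\rm Sym}^n\PP^1\times{\rm Sym}^n\PP^1$ is a finite nonlinear correspondence preserving the fibers of $S^{[n]}\to\PP^n$. So unipotence cannot be dropped in case (ii).

Finally, we check that the hypotheses of case (i) are satisfied by examples of every dimension $2n\geq10$.

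\begin{prop}
Let $S\subset\PP^n$, $n\geq5$, be a smooth linearly normal $K3$ surface cut out by quadrics. The Beauville--Mukai fibration by Jacobians of its hyperplane sections is unipotent, and its general cubic is not Fermat.
\end{prop}
\begin{proof}
The general singular hyperplane section has one node, so unipotence follows from the Picard--Lefschetz formula.

Let $D$ be a general hyperplane section. It has genus $n$ and normal bundle $K_D$. Let $\epsilon\in H^1(K_D^{-2})=H^0(K_D^3)^*$ be the class of the extension
$$0\to T_D\to T_S|_D\to K_D\to0.$$
The Kodaira--Spencer map is the product with $\epsilon$, so the cubic on $H^0(K_D)$ is $\omega\mapsto\epsilon(\omega^3)$, up to a scalar.

Suppose that it equals $\sum p_i^3$ for a basis $p_1,\ldots,p_n$ of $H^0(K_D)^*$. A quadric $P$ containing $D$ satisfies $\sum P(p_i)p_i(\omega)=\epsilon(P\omega)=0$ for all $\omega$, so it vanishes at each $p_i$. Hence the $p_i$ are points of $D$. By Noether's theorem, $\epsilon$ vanishes on $H^0(K_D^3(-\sum p_i))$. By Serre duality, the subsheaf $K_D(-\sum p_i)\subset K_D$ lifts to $T_S|_D$. So $T_S|_D$ has a line subbundle $N$ of degree at least $n-2$.

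On the other hand, $T_S$ is semistable. The Grauert--M\"ulich argument \cite[\S3.1]{HL} then gives a nonzero map from $\ker(H^0(K_D)\otimes\mathcal O_D\to K_D)$ to $N^{-2}$. This kernel is semistable of slope $-2$ \cite{PR}. Hence $\deg N\leq1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} Y. Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, Compositio Math. 82 (1992).
\bibitem{Ba} B. Bakker, A short proof of a conjecture of Matsushita, arXiv:2209.00604.
\bibitem{BS} B. Bakker, C. Schnell, A Hodge-theoretic proof of Hwang's theorem on base manifolds of Lagrangian fibrations, arXiv:2311.08977.
\bibitem{BT} B. Bakker, J. Tsimerman, The Ax--Schanuel conjecture for variations of Hodge structures, Invent. Math. 217 (2019).
\bibitem{De} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).
\bibitem{Do} R. Donagi, Generic Torelli for projective hypersurfaces, Compositio Math. 50 (1983).
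\bibitem{DM} R. Donagi, E. Markman, Cubics, integrable systems, and Calabi--Yau threefolds, Israel Math. Conf. Proc. 9 (1996).
\bibitem{FG} D. Faro, F. Gounelas, Ramification of the moduli map for hyperplane sections of K3s and hypersurfaces, arXiv:2609.29501.
\bibitem{Fr} D. Freed, Special K\"ahler manifolds, Comm. Math. Phys. 203 (1999).
\bibitem{Ga} Z. Gao, Generic rank of Betti map and unlikely intersections, Compositio Math. 156 (2020).
\bibitem{vGV} B. van Geemen, C. Voisin, On a conjecture of Matsushita, Int. Math. Res. Not. (2016).
\bibitem{GQS} V. Guillemin, D. Quillen, S. Sternberg, The classification of the irreducible complex algebras of infinite type, J. Analyse Math. 18 (1967).
\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem{Hw} J.-M. Hwang, Base manifolds for fibrations of projective irreducible symplectic manifolds, Invent. Math. 174 (2008).
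\bibitem{LM} J. M. Landsberg, L. Manivel, Legendrian varieties, Asian J. Math. 11 (2007).
\bibitem{LT} Y. Li, V. Tosatti, Special K\"ahler geometry and holomorphic Lagrangian fibrations, arXiv:2308.10553.
\bibitem{Ma1} D. Matsushita, Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds, Math. Res. Lett. 7 (2000).
\bibitem{Ma2} D. Matsushita, Higher direct images of dualizing sheaves of Lagrangian fibrations, Amer. J. Math. 127 (2005).
\bibitem{MPT} N. Mok, J. Pila, J. Tsimerman, Ax--Schanuel for Shimura varieties, Ann. of Math. 189 (2019).
\bibitem{Mo} B. Moonen, Linearity properties of Shimura varieties I, J. Algebraic Geom. 7 (1998).
\bibitem{Mu} D. Mumford, Pathologies III, Amer. J. Math. 89 (1967).
\bibitem{OA} OpenAI, Projective-space bases of Lagrangian fibrations, preprint, 2026; see also Y.-J. Kim, arXiv:2611.29056.
\bibitem{PR} K. Paranjape, S. Ramanan, On the canonical ring of a curve, in \emph{Algebraic geometry and commutative algebra II}, Kinokuniya, 1988.
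\bibitem{Sa} J. Sawon, Singular fibres of very general Lagrangian fibrations, arXiv:1905.03386.
\bibitem{Va} E. Varvak, The Mumford--Tate group of a very general Lagrangian fiber, arXiv:2610.02481.
\bibitem{Vo} C. Voisin, Torsion points of sections of Lagrangian torus fibrations and the Chow ring of hyper-K\"ahler manifolds, arXiv:1603.04320.
\end{thebibliography}
\end{document}
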